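# A short proof that four X-rays determine the convex subsets of a cyclotomic model set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huck, extending a theorem of Gardner and Gritzmann for lattices, proved that the convex subsets of a cyclotomic model set are determined by their X-rays in four suitable directions, and never by three. We give a short, self-contained proof of the full theorem, including the list of exceptional cross ratios and the statement about seven directions. Separating lines and one trigonometric sum replace U-polygons and Darboux's theorem. The inequality |z − z′| ≤ 2 for roots of unity replaces the p-adic classification. A further short argument proves the conjecture of Huck, Moll and Nilsson on the number of arbitrary directions needed.

## 1. Introduction

### Definitions

We identify the plane with ℂ. A *direction* is a nonzero vector, taken up to a nonzero real factor. The *X-ray* of a finite set in direction u gives the number of its points on each line parallel to u.

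A *convex subset* of Λ ⊂ ℂ is a finite set F with F = Λ ∩ conv F. A set U of directions is *determining for* Λ if no two different convex subsets of Λ have the same X-rays in all directions of U.

Fix n ≥ 3 and put

$$\zeta=e^{2\pi i/n},\qquad \mathcal O=\mathbb Z[\zeta],\qquad K=\mathbb Q(\zeta),\qquad k=K\cap\mathbb R,\qquad d=[k:\mathbb Q]=\varphi(n)/2 .$$

Choose automorphisms σ₁ = id, σ₂, …, σ_d of K, one from each complex conjugate pair, and write $z^\star=(\sigma_2z,\dots,\sigma_dz)$. The points $(z,z^\star)$ with z ∈ 𝒪 form a full lattice in $\mathbb C^d$, the Minkowski lattice. A *cyclotomic model set* is a set

$$\Lambda=\tau+\{z\in\mathcal O: z^\star\in W\},$$

where τ ∈ ℂ and $W\subset\mathbb C^{d-1}$ is bounded with nonempty interior. For d = 1 this means Λ = τ + 𝒪. Bounded subsets of Λ are finite.

An *𝒪-direction* is a direction with a representative in 𝒪, or equivalently in K. By Lemma 3 below, these are exactly the directions of the nonzero vectors in Λ − Λ.

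The cross ratio of four distinct numbers is

$$[z_1,z_2,z_3,z_4]=\frac{(z_3-z_1)(z_4-z_2)}{(z_3-z_2)(z_4-z_1)},$$

with the usual convention for ∞. The cross ratio λ of four distinct directions u₁, …, u₄ is that of their slopes. Put $D_{jl}=\det(u_j,u_l)$. Then

$$\lambda=\frac{D_{13}D_{24}}{D_{23}D_{14}}=\Big[\frac{u_1}{\bar u_1},\frac{u_2}{\bar u_2},\frac{u_3}{\bar u_3},\frac{u_4}{\bar u_4}\Big],\tag{1}$$

where the second equality follows from $2i\det(u,v)=\bar u\bar v\,(v/\bar v-u/\bar u)$. So λ is invariant under invertible real-linear maps, and λ ∈ k for 𝒪-directions.

The *ordered* cross ratio is obtained by listing the directions by increasing angle in [0, π). It exceeds 1, because $D_{13}D_{24}=D_{23}D_{14}+D_{12}D_{34}$ and all six determinants are then positive.

### The theorem

The main theorem of [H1] is the following. Its lattice case is [GG, Theorem 5.7].

**Theorem A** ([H1, Theorem 15]). *Fix n ≥ 3.*

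**(a)** *Four 𝒪-directions whose ordered cross ratio is rational and not in {4/3, 3/2, 2, 3, 4} are determining for every cyclotomic model set. An example is 1, 1 + ζ, 1 + 5ζ, ζ.*

**(b)** *A set of at most three 𝒪-directions is determining for no cyclotomic model set.*

**(c)** *Any seven 𝒪-directions, all of whose cross ratios are rational, are determining for every cyclotomic model set.*

**(d)** *There are six 𝒪-directions, all of whose cross ratios are rational, that are determining for no cyclotomic model set.*

Huck extends (a) to irrational cross ratios by three norm criteria [H1, Theorems 16–18]. They are contained in the contrapositive of the next statement.

**Theorem B.** *Suppose that four 𝒪-directions with cross ratio λ are not determining for some cyclotomic model set. Write* $\operatorname{Nm}_{k/\mathbb Q}(\lambda)=\pm a/b$ *with a and b coprime positive integers. Then each of a and b is at most* $4^d$ *and has at most two distinct prime factors. If d = 2, both lie in {1, 2, 3, 4, 5, 6, 8, 9, 12, 16}.*

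### Earlier work

All earlier proofs of (a) and (c) known to me follow Gardner and Gritzmann [GG], who built on Gardner and McMullen [GM]. They have three stages.

1. From two convex sets with equal X-rays, construct a so-called U-polygon by analysing the components of the symmetric difference of their convex hulls ([GG, Theorem 5.5], [H1, Theorem 14]).
2. Pass to an affinely regular polygon by Darboux's limit theorem for iterated midpoint polygons [GG, Proposition 4.2].
3. Use valuations on the algebraic closure of ℚ_p to find all quadruples of roots of unity with rational cross ratio. There are eleven sporadic solutions and two infinite families [GG, Lemmas 3.8, 3.9 and Theorem 3.10]. Then deduce the bound of six directions [GG, Theorem 4.5].

Huck extended this method to algebraic Delone sets in [H2]. The strongest previous results are those of Huck and Spieß [HS], which also rest on all three stages. They proved that a real number field contains only finitely many exceptional cross ratios. Hence there is a least number mₙ such that *any* mₙ 𝒪-directions are determining. They found m₅ = 11, m₈ = 9 and m₁₂ = 13.

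Huck, Moll and Nilsson [HMN, Conjecture 1] conjectured that mₙ = lcm(n, 2) + 1, except that m₄ = 7. They proved the lower bound and checked equality by computer for n ≤ 50 and n = 61.

### What is new

The main contribution is the proof of Theorem A in Sections 2–4, which uses none of the three stages.

- Lemma 1 replaces stages 1 and 2. It needs no auxiliary convex polygon, no limit and no separate treatment of collinear sets. It holds for every Λ ⊂ ℂ.
- Lemma 2, a single norm estimate, replaces the classification in stage 3. The seven-direction statement then follows from the pigeonhole principle modulo 5.

The only outside facts used for Theorem A are the separation of a point from a compact convex set, basic properties of norms and cyclotomic fields, and Minkowski's convex body theorem.

Section 5 proves Theorem B. Section 6 proves the conjecture of [HMN], which to my knowledge was open.

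**Theorem C.** *Let N = lcm(n, 2). Then mₙ = max(N, 6) + 1.*

Sections 5 and 6 are not needed for Theorem A.

## 2. From equal X-rays to roots of unity

**Lemma 1.** *Let Λ ⊂ ℂ be any set, and let U be a set of at least two directions that is not determining for Λ. Then there are distinct roots of unity* $z_u$ *(u ∈ U) such that any four directions of U have the same cross ratio as the corresponding roots of unity.*

**Proof.** Let F ≠ G be convex subsets of Λ with the same X-rays in the directions of U. Colour the points of F ∖ G red and those of G ∖ F blue, and let X be the set of coloured points. Every line in a direction of U contains equally many red and blue points. In particular, both colours occur.

*Step 1: a cyclic order.* A red point lies in Λ ∖ G, hence outside conv G. Likewise a blue point lies outside conv F. So for each x ∈ X we can choose a unit vector ν(x), its *normal*, such that

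$$\langle \nu(x),\,x-y\rangle>0\quad\text{for all } y\in X \text{ of the other colour.}\tag{2}$$

By (2), points of different colours have different normals.

List X in the counterclockwise cyclic order of the normals, breaking ties arbitrarily. Cut this cyclic list into *runs*, that is, maximal stretches of one colour. The colours of the runs alternate, so their number is even, say 2m. Call them $C_j$ (j ∈ ℤ/2mℤ) in counterclockwise order, and put

$$p_j=\sum_{x\in C_j}x .$$

This construction does not involve the choice of a direction.

*Step 2: each direction pairs the runs by a reflection.* Fix a vector u representing a direction of U. We claim that there is an integer r such that

$$p_{r+j}-p_{r+1-j}\ \text{ is a positive multiple of } u\qquad(j=1,\dots,m).\tag{3}$$

Rotate the plane so that u = (1, 0), and call the second coordinate *height*. Call x ∈ X a *right point* if ν(x) has positive first coordinate, and a *left point* if ν(x) has negative first coordinate.

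Suppose x and y have equal heights and different colours, with x to the right of y. By (2), x is a right point and y is a left point. So on each horizontal line meeting X, one colour consists entirely of right points and the other entirely of left points. Matching the two colours on each line gives a bijection x ↦ x′ from the right points to the left points. It preserves height and changes colour, and x − x′ is a positive multiple of u.

Next let x and y be two right points of different colours. Rescale their normals by positive factors to (1, s) and (1, t). Adding the inequalities (2) for x and for y gives

$$(s-t)\,\big(\operatorname{height}(x)-\operatorname{height}(y)\big)>0.\tag{4}$$

The same holds for two left points of different colours, with normals rescaled to (−1, s) and (−1, t).

List the right points in the order of their normals, from the bottom to the top of the right half of the unit circle. Let $R_1,\dots,R_a$ be the runs of this list. By (4), every point of $R_j$ is strictly lower than every point of $R_{j+1}$. Hence $R_1,\dots,R_a$ are also the runs obtained by listing the right points by height.

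Define $L_1,\dots,L_b$ in the same way for the left points, again from bottom to top. They are the runs obtained by listing the left points by height.

Since x ↦ x′ preserves height and changes colour, we have a = b, and it maps $R_j$ onto $L_j$. In particular $R_1$ and $L_1$ have different colours, and so do $R_a$ and $L_a$. Thus no run of the cyclic list crosses from one half of the circle to the other. Its runs, in counterclockwise order, are exactly

$$R_1,\dots,R_a,\ L_a,\dots,L_1 .$$

So a = m, and for some r we have $R_j=C_{r+j}$ and $L_j=C_{r+1-j}$ for j = 1, …, m. Summing x − x′ over $x\in R_j$ proves (3).

*Step 3: a trigonometric sum.* The formula

$$T(e^{i\theta})=\sum_{j \bmod 2m}\sin\Big(\frac{j\pi}{m}-\theta\Big)\,p_j$$

is linear in (cos θ, sin θ), so it defines a real-linear map T: ℂ → ℂ. Given u ∈ U, take r from (3) and put $\theta_u=(r+\tfrac12)\pi/m$. Pairing the indices r + j and r + 1 − j gives

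$$T(e^{i\theta_u})=\sum_{j=1}^{m}\sin\frac{(j-\frac12)\pi}{m}\;\big(p_{r+j}-p_{r+1-j}\big).$$

All these sines are positive. By (3), $T(e^{i\theta_u})$ is therefore a positive multiple of u.

Since U contains two directions, T is onto, hence invertible. So the directions $e^{i\theta_u}$ are distinct and have the same cross ratios as the directions u. By (1), the roots of unity $z_u=e^{2i\theta_u}$ have the required properties. ∎

The idea that each direction pairs off alternating pieces of the two sets comes from [GM] and [GG]. The map T is essentially the first Fourier coefficient of the sequence $(p_j)$. Fourier analysis of polygons is classical [S], and this coefficient is what Darboux's iteration isolates in the limit.

## 3. Uniqueness: proof of Theorem A(a) and (c)

**Lemma 2.** *If the cross ratio of four distinct roots of unity is a rational number a/b in lowest terms, then 1 ≤ |a| ≤ 4 and 1 ≤ |b| ≤ 4.*

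**Proof.** Put α = (z₃ − z₁)(z₄ − z₂) and β = (z₃ − z₂)(z₄ − z₁). These are nonzero algebraic integers in a cyclotomic field, of degree D say. Two roots of unity are at distance at most 2, so all conjugates of α and β have modulus at most 4. Hence the norms Nm α and Nm β are nonzero integers of modulus at most $4^D$.

From bα = aβ we get

$$b^D\operatorname{Nm}\alpha=a^D\operatorname{Nm}\beta .$$

Since a and b are coprime, $a^D$ divides Nm α and $b^D$ divides Nm β. The bounds follow. ∎

This is a standard type of height estimate; compare [BLM, Lemma 4.1].

**Proof of (a).** Suppose four directions with rational ordered cross ratio λ are not determining. By Lemmas 1 and 2, λ is a fraction greater than 1 with numerator at most 4. So λ ∈ {4/3, 3/2, 2, 3, 4}.

The directions 1, 1 + ζ, 1 + 5ζ, ζ are listed by increasing angle. In the basis (1, ζ) they have slopes 0, 1, 5, ∞, so their ordered cross ratio is 5/4. ∎

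**Proof of (c).** Suppose seven directions with rational cross ratios are not determining. By Lemma 1, Lemma 2 applies to all their cross ratios, in any order.

Choose linear coordinates in which three of the directions have slopes ∞, 0, 1. Any other slope t equals the cross ratio [∞, 0, 1, t]. So the five slopes different from ∞ and 0 are rational numbers whose numerators and denominators are prime to 5.

There are only four nonzero residues modulo 5, so two of these five slopes, s ≠ t, are congruent modulo 5. Then the cross ratio

$$[\infty,s,0,t]=\frac{s-t}{s}$$

is nonzero and has numerator divisible by 5. This contradicts Lemma 2. ∎

## 4. Non-uniqueness: proof of Theorem A(b) and (d)

The next lemma is due to Huck [H1], who proved it with Pisot numbers. The examples after it are variants of those in [GG], [H1] and [HMN].

**Lemma 3.** *Let Λ be a cyclotomic model set and let X ⊂ K be finite. Then ρX + v ⊂ Λ for some real ρ > 0 and some v ∈ ℂ.*

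**Proof.** We may assume that τ = 0 and, after clearing denominators, that X ⊂ 𝒪. This settles the case d = 1.

Let d > 1, and use the maximum norm. Let w = (w₂, …, w_d) be an interior point of W. Choose R such that every point of $\mathbb C^d$ is within distance R of the Minkowski lattice.

Given ε > 0, Minkowski's convex body theorem gives a nonzero c ∈ 𝒪 with $\|c^\star\|\le\varepsilon$, since the first coordinate is unrestricted. Then $\rho=c\bar c\in\mathcal O$ is a positive real number. Each $\sigma_j$ commutes with complex conjugation, so $0<\sigma_j\rho\le\varepsilon^2$ for j ≥ 2.

Choose y ∈ 𝒪 with $|\sigma_jy-w_j/\sigma_j\rho|\le R$ for all j ≥ 2. For x ∈ X we obtain

$$\big\|(\rho x+\rho y)^\star-w\big\|\le\varepsilon^2\big(\|x^\star\|+R\big).$$

For small ε, this gives ρX + ρy ⊂ Λ. ∎

Call two disjoint nonempty finite sets A and B a *switching pair* for U if they have the same X-rays in the directions of U and every point of A ∪ B is a vertex of P = conv(A ∪ B).

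*If U has a switching pair in K, then U is determining for no cyclotomic model set Λ.* Indeed, by Lemma 3 we may assume that A ∪ B ⊂ Λ. Deleting vertices from P leaves a convex set. So (P ∩ Λ) ∖ A and (P ∩ Λ) ∖ B are different convex subsets of Λ with the same X-rays.

**Proof of (b).** We may assume that U consists of exactly three directions, represented by u₁, u₂, u₃ ∈ K. Since [K : k] = 2, we can rescale them by nonzero elements of k so that u₁ + u₂ + u₃ = 0.

Put A = {u₁, u₂, u₃} and B = −A. These are the two sets of alternate vertices of a linear image of a regular hexagon. The pairs (u₁, −u₂), (u₂, −u₁) and (u₃, −u₃) match A with B along lines parallel to u₃. By symmetry there are such matchings for u₁ and u₂ too. So (A, B) is a switching pair. ∎

**Example.** Let N ≥ 3, let $\mu_N$ be the group of N-th roots of unity, and put $\omega=e^{2\pi i/N}$ and c = 2 + ω. Since 0 < arg c < π/N, the sets

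$$A=\mu_N\,c,\qquad B=\mu_N\,\bar c$$

are disjoint subsets of one circle. Each of the N reflections $z\mapsto\eta\bar z$ with $\eta\in\mu_N$ interchanges A and B. So (A, B) is a switching pair for the N directions perpendicular to the mirrors. These directions are represented by the nonzero vectors $c-\eta\bar c$. The sets A and B, and all these vectors, lie in ℤ[ω].

**Proof of (d).** Take N = 6 in the example, so that ℤ[ω] = ℤ + ℤω. Apply the invertible real-linear map with 1 ↦ 1 and ω ↦ ζ. We obtain a switching pair in 𝒪 for six directions represented in ℤ + ℤζ. Their cross ratios are rational by (1). ∎

This completes the proof of Theorem A.

## 5. Irrational cross ratios: proof of Theorem B

For α in a number field L, put

$$\gamma(\alpha)=|\operatorname{Nm}_{L/\mathbb Q}\alpha|^{1/[L:\mathbb Q]} .$$

This is multiplicative and does not depend on L.

Let z and z′ be roots of unity such that z/z′ has order r > 1. Then $\gamma(z-z')=\Phi_r(1)^{1/\varphi(r)}$, where $\Phi_r$ is the r-th cyclotomic polynomial. Recall that $\Phi_r(1)=p$ if r is a power of the prime p, and $\Phi_r(1)=1$ otherwise. In either case $\gamma(z-z')=p^{e}$ for some prime p and some rational e with 0 ≤ e ≤ 1/(p − 1).

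By Lemma 1, λ is a cross ratio of roots of unity. Hence there are primes $p_j$ and rationals $e_j$ with

$$\frac ab=\gamma(\lambda)^d=\frac{p_1^{de_1}\,p_2^{de_2}}{p_3^{de_3}\,p_4^{de_4}},\qquad 0\le e_j\le\frac1{p_j-1}.$$

Raise this equation to a power that makes all exponents integers, and use unique factorisation. The exponent of each prime in a is at most its exponent in $p_1^{de_1}p_2^{de_2}$. So, with integers s, t ≥ 0, one of the following holds:

- $a=p^s$ for a prime p, with s(p − 1) ≤ 2d;
- $a=p^sq^t$ for primes p ≠ q, with s(p − 1) ≤ d and t(q − 1) ≤ d.

Thus a has at most two distinct prime factors, and $a\le4^d$ because $p\le2^{p-1}$. For d = 2, the first case gives 1, 2, 4, 8, 16, 3, 9, 5, and the second adds only 6 and 12. The same argument applies to b. ∎

**Remark.** For any four distinct roots of unity, the numbers α and β in the proof of Lemma 2 are algebraic integers with all conjugates of modulus at most 4. So the cross ratio α/β has absolute multiplicative Weil height at most 4. Northcott's theorem states that only finitely many algebraic numbers have bounded degree and bounded height. This recovers the finiteness theorem of [HS], though not the explicit lists given there.

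## 6. Arbitrary directions: proof of Theorem C

**Lower bound.** For N = lcm(n, 2) we have $\mathbb Z[e^{2\pi i/N}]=\mathcal O$. The example in Section 4 gives N 𝒪-directions that are not determining, and Theorem A(d) gives six.

**Upper bound.** Let U be a finite set of at least seven 𝒪-directions that is not determining. We show that |U| ≤ N.

By Lemma 1 there is a set S of |U| roots of unity whose cross ratios all lie in $K=\mathbb Q(\mu_N)$. Dividing by an element of S, we may assume that 1 ∈ S. Let M be the least positive multiple of N with $S\subset\mu_M$. It suffices to show that M = N.

Suppose instead that M = ph, where p is prime and N divides h. Note that h is even. We show that $z^h=1$ for all z ∈ S, which contradicts the minimality of M.

Let e be an integer with e ≡ 1 (mod h) and p ∤ e. Then e is prime to M. The automorphism of $\mathbb Q(\mu_M)$ that raises M-th roots of unity to the power e fixes K. So $z\mapsto z^e$ preserves all cross ratios of S. The Möbius transformation $g_e$ that agrees with this map at three points of S therefore satisfies

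$$g_e(z)=z^e\quad\text{for all }z\in S .$$

In particular $g_e(1)=1$.

*Case p ≤ 3.* At least one of 1 + h and 1 − h is prime to p; call it e. On S, the function $z^{e-1}=z^{\pm h}$ takes at most three values. Since |S| ≥ 7, it takes some value η at three points. So $g_e$ agrees with z ↦ ηz at three points, hence everywhere. From $g_e(1)=1$ we get η = 1. Thus $z^h=1$ on S.

*Case p ≥ 5.* Choose an integer j such that j, 1 + jh and 1 − jh are all prime to p. This is possible because at most three residues modulo p are excluded. For z ∈ S we have

$$g_{1+jh}(z)\,g_{1-jh}(z)=z^2 .$$

After clearing denominators, this is a polynomial equation of degree at most 4 with at least seven roots. So it holds identically.

A Möbius transformation has exactly one zero and one pole on the Riemann sphere, both simple. Since z² has a double zero at 0 and a double pole at ∞, both factors fix 0 and ∞. They also fix 1, so both are the identity. Hence $z^{jh}=1$ on S. Together with $z^{ph}=1$, this gives $z^h=1$. ∎

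The conjecture in [HMN] is stated for the wider class of strong n-cyclotomic Delone sets, and the proof covers these too. The upper bound holds for every Λ ⊂ ℂ. The lower bound uses only the finiteness of bounded subsets of Λ and the conclusion of Lemma 3, both of which hold for those sets by definition.

Descent one prime at a time also appears in [HS]. Treating Galois conjugation of roots of unity as a power map is a classical device; see [BS], and see [Hu] for related work on Möbius transformations.

## 7. Successive determination

The other result announced in the abstract of [H1] is that two X-rays in 𝒪-directions determine any finite F ⊂ 𝒪 among all finite subsets of 𝒪, if the second direction may depend on the first X-ray [H1, Theorem 20]. This also has a short proof.

Let $\mathfrak o=\mathbb Z[\zeta+\bar\zeta]$. Since $\zeta^2=(\zeta+\bar\zeta)\zeta-1$, we have 𝒪 = 𝔬 ⊕ 𝔬ζ. The X-ray in direction 1 gives a finite set Y ⊂ 𝔬 such that F, and every subset of 𝒪 with the same X-ray, lies in E = 𝔬 + Yζ.

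Since 𝔬 is a free abelian group, there is an integer q ≥ 1 such that q𝔬 contains no nonzero element of Y − Y. Two points of E on a line parallel to 1 + qζ differ by x + qxζ, where x ∈ 𝔬 and qx ∈ Y − Y. This forces x = 0. So each such line contains at most one point of E, and the X-ray in direction 1 + qζ determines F. ∎
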